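\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cF{{\mathcal F}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dv}{div}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\begin{document}
\title[The Calabi flow and the orbit space]{The Calabi flow on toric Fano surfaces: a proof on the orbit space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a new proof of the theorem of Chen and He \cite{CH3} on the Calabi flow on toric Fano surfaces. Calabi \cite{Calabi} introduced the flow $\partial_t\varphi=R-\underline R$ in order to find extremal K\"ahler metrics. It can be continued while the curvature stays bounded \cite{CH1}, so the main task is to exclude a blowup of the curvature.

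The proof in \cite{CH3} first bounds the Sobolev constant and then excludes a blowup in three stages. A blowup limit is shown to be scalar flat and asymptotically locally Euclidean (ALE) \cite{CH2}, which rests on the regularity and compactness theory of Chen and Weber \cite{CW}. The analysis of toric ALE surfaces by Chen, LeBrun and Weber \cite{CLW} then produces a holomorphic sphere in the limit. Finally a computation in the homology lattice of each toric Fano surface excludes this sphere.

Much more is now known about longtime existence. Li, Wang and Zheng \cite{LWZ2} proved it on K\"ahler surfaces under a Sobolev bound, using the ALE limit together with compactification and classification theorems for ALE surfaces. Chen, Li, Wang and Zheng \cite{CLWZ} removed the Sobolev bound by a long series of estimates on the K\"ahler potential and the scalar curvature. The bounds in both papers depend on the time interval, so they do not by themselves give an extremal limit. The limits at infinite time studied in \cite{LWZ3} are in general orbifolds.

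Our proof uses no ALE theory, no $\epsilon$-regularity theorem and no homology computation. We take the blowup limit of the two-dimensional orbit space. In this limit the normalized area $r$ of the torus orbits is a harmonic function. The main observation is that a lower bound for the volume of balls forces $r+|\nabla r|\to\infty$ at infinity. This one fact is used twice. It shows that $r$ and its conjugate are global coordinates, in which Liouville's theorem determines each component of the moment map up to one constant. It then shows that these constants vanish, so that the limit is flat.

Let $(M,J)$ be a compact toric surface with K\"ahler class $[\omega]$. A \emph{toric metric} is a K\"ahler metric invariant under the compact torus $\T=\R^2/2\pi\mathbb Z^2$, and $R$ denotes its Riemannian scalar curvature. Put
\[
\cB([\omega])=32\pi^2\left(c_1^2+\frac13\frac{(c_1\cdot[\omega])^2}{[\omega]^2}\right)+\frac13\|\cF\|^2 .
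\]
The norm $\|\cF\|$ of the Calabi--Futaki invariant and the extremal Hamiltonian potential are recalled in Section 2.

\begin{theo}[Chen--He]\label{T}
Let $(M,[\omega],J)$ be a toric Fano surface whose extremal Hamiltonian potential is positive. Let $g(t)$ be the Calabi flow starting at a toric metric in $[\omega]$ with
\[
\int_MR^2dg<\cB([\omega]).
\]
Then $g(t)$ exists for all $t\ge0$ and has uniformly bounded curvature. Every sequence of times tending to infinity has a subsequence along which $g(t)$ converges, in the smooth Cheeger--Gromov sense, to an extremal metric on $(M,J)$ in the class $[\omega]$.
\end{theo}

\begin{cor}
For such $(M,[\omega],J)$, the class $[\omega]$ contains an extremal metric as soon as it contains a toric metric with $\int_MR^2dg<\cB([\omega])$.
\end{cor}

\begin{rmk}
Several ideas below are borrowed. The division of blowup limits into plane, half-plane and quadrant appears in Donaldson's continuity method \cite{D1}, under his $M$-condition, and Huang \cite{Huang} adapted that method to the flow under further hypotheses. The coordinates formed by $r$ and its conjugate come from Joyce \cite{Joyce} and Donaldson \cite{D2}. Weber \cite{Weber} and Sena-Dias \cite{SD} classify scalar flat toric surfaces by subtracting a model moment map in these coordinates and applying a Liouville theorem. The passage to harmonic functions on $\R^5$ is the device used in \cite{SD}; see also Wright \cite{Wright}. We prove the special case we need and do not invoke these classifications.
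\end{rmk}

\section{Sobolev Constant and Volume}

In this section we turn the energy hypothesis into a lower bound for the volume of balls. The moment map of a toric metric sends $M$ onto a Delzant polygon $P$, which up to translation depends only on $[\omega]$. We identify $\T$-invariant functions on $M$ with functions on $P$. For an affine function $f$ on $P$, the field $J\nabla f$ is a holomorphic Killing field.

\begin{defi}
The \emph{extremal Hamiltonian potential} $\rho$ is the $L^2$ projection of $R$ onto the affine functions, and $\|\cF\|^2=\int_M(\rho-\underline R)^2dg$.
\end{defi}

As a function on $P$, $\rho$ does not depend on the toric metric \cite{FM}. Write $\rho_+$ for its maximum. Since $\int_MR\,dg=4\pi c_1\cdot[\omega]$ and $\Vol M=[\omega]^2/2$, we have
\begin{equation}\label{B}
3\cB=96\pi^2c_1^2+\|\rho\|_2^2,\qquad \|R-\rho\|_2^2=\|R\|_2^2-\|\rho\|_2^2 .
\end{equation}
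The Sobolev inequality in the next proof is the one in \cite{CH3}, whose method goes back to Tian; see also \cite{CLW,CW}. The volume bound follows by a standard iteration due to Akutagawa and Carron. We include both arguments.

\begin{lemma}\label{L}
Suppose $\rho>0$ and $0<E<\cB([\omega])$. There is $\kappa>0$ such that every toric metric in $[\omega]$ with $\int_MR^2dg\le E$ satisfies
\begin{equation}\label{vol}
\Vol B(p,s)\ge\kappa s^4\qquad(p\in M,\ 0<s\le1).
\end{equation}
\end{lemma}

\begin{proof}
Consider the Yamabe constant
\[
Y=\inf_{\|f\|_4=1}\int_M(6|\nabla f|^2+Rf^2)\,dg .
\]
By the solution of the Yamabe problem \cite{LP}, there is a metric $\hat g$ conformal to $g$ with $\int\hat R^2d\hat g=Y^2$. The Gauss--Bonnet and signature formulas give
\[
4\pi^2c_1^2=\int_M\Big(2|\hat W_+|^2+\frac{\hat R^2}{24}-\frac12|\widehat{Ric}_0|^2\Big)d\hat g .
\]
The integral of $|W_+|^2$ is conformally invariant, and $|W_+|^2=R^2/24$ for the K\"ahler metric $g$. Hence $Y^2\ge96\pi^2c_1^2-2\|R\|_2^2$. Put $e=\|R-\rho\|_2\le\sqrt E$. By \eqref{B},
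\[
Y^2\ge e^2+3(\cB-E).
\]
Since $0<\rho\le\rho_+$, the Cauchy--Schwarz inequality gives
\[
-e\|f\|_4^2\le\int_MRf^2dg\le e\|f\|_4^2+\rho_+\|f\|_2^2 .
\]
The left inequality shows $Y\ge-e$. As $|Y|>e$, we get $Y>0$, and then $Y-e\ge\delta:=\sqrt{E+3(\cB-E)}-\sqrt E>0$. The right inequality now yields
\[
\delta\|f\|_4^2\le6\|\nabla f\|_2^2+\rho_+\|f\|_2^2 .
\]

Take $f=(s-d(p,\cdot))_+$ and write $v(s)=s^{-4}\Vol B(p,s)$. For $s\le1$ we obtain $v(s/2)\le v(s)^2/\kappa$, where $\sqrt\kappa=\delta/(16(6+\rho_+))$. If $v(s)<\kappa$, iteration gives $v(2^{-k}s)\to0$. This is impossible, since the limit is the volume of the Euclidean unit ball.
\end{proof}

\section{Exclude Bubbles}

In this section we bound the curvature and prove Theorem \ref{T}. We use the following general facts about the Calabi flow on a compact K\"ahler surface. Write $\cD R=\bar\partial\nabla^{1,0}R$, so that extremal metrics are those with $\cD R=0$.
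\begin{enumerate}
\item[(a)] The flow exists uniquely for a short time, and extends past any finite time up to which the Ricci curvature is bounded \cite{CH1}. By uniqueness it preserves toric symmetry.
\item[(b)] If $|Rm|\le K$ on $[0,t]$, then $|\nabla^kRm|\le C_k(K+t^{-1/2})^{1+k/2}$ at time $t$ (\cite{Streets}; see also \cite[Section 2.2]{LWZ1}). The flow equation then bounds the time derivatives as well.
\item[(c)] The derivative of $\int R^2dg$ is a negative constant times $\int|\cD R|^2dg$, and $\int|Rm|^2dg$ is a constant multiple of $\int R^2dg$ plus a topological constant \cite{Calabi}.
\end{enumerate}

\begin{prop}\label{P1}
Under the hypotheses of Theorem \ref{T}, suppose the curvature is unbounded on the maximal interval $[0,T)$, $T\le\infty$. Then there are $Q_i\to\infty$, toric metrics $g_i$ in $Q_i[\omega]$, and points $q_i$ with $|Rm_{g_i}|(q_i)\to1$, such that
\begin{gather}
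|\nabla^kRm|\le C_k\quad(k\ge0),\qquad\int_M|Rm|^2dg_i\le C,\label{H1}\\
\Vol B(p,s)\ge\kappa s^4\qquad(p\in M,\ s\le\sqrt{Q_i}),\label{H2}\\
\int_M|\cD R|^2dg_i\to0.\label{H3}
\end{gather}
\end{prop}

\begin{proof}
Choose $t_i\to T$ such that $Q_i=\max_{M\times[0,t_i]}|Rm|$ tends to infinity and is attained at time $t_i$. By (b), (c) and Lemma \ref{L}, the Calabi flows $Q_ig(t_i+t/Q_i^2)$ satisfy \eqref{H1} and \eqref{H2} for $-1\le t\le0$. The energy $\int R^2dg$ is scale invariant and has a limit as $t\to T$. So for the rescaled flows $\int_{-1}^0\int_M|\cD R|^2\le\epsilon_i^2$, with $0<\epsilon_i\to0$. Let $g_i$ be the metric at a time in $[-\epsilon_i,0]$ when $\int_M|\cD R|^2\le\epsilon_i$. By (b), $\max|Rm_{g_i}|\to1$.
\end{proof}

We shall show that no such sequence exists. First we recall the description of toric metrics in \cite{Abreu}. Over the interior of the polygon, in moment coordinates $x_j$ and angles $\theta_j$,
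\begin{equation}\label{metric}
g=h+H^{jk}d\theta_jd\theta_k,\qquad h=u_{jk}dx_jdx_k,\qquad R=-\partial_j\partial_kH^{jk},
\end{equation}
where $(u_{jk})$ is the Hessian of a convex function and $(H^{jk})$ is its inverse. Moreover $|\cD R|^2$ is a constant multiple of $H^{ja}H^{kb}(\partial_j\partial_kR)(\partial_a\partial_bR)$.

The space $(P,h)$ is the metric quotient $M/\T$. It also sits in the real locus $M_\R$, the fixed surface of the isometry $\theta\mapsto-\theta$. This totally geodesic surface consists of four copies of $P$, permuted by commuting reflections in the edges. The copies of the edges form closed geodesics, which cross only at the vertices.

Each edge has a defining affine function $\ell\ge0$ with primitive integral differential. The field $J\nabla\ell$ rotates the normal bundle of the corresponding divisor with weight one. Thus, along that divisor,
\begin{equation}\label{edge}
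\ell=0,\qquad\nabla\ell=0,\qquad\nabla^2\ell=\text{the normal projection}.
\end{equation}

Define
\[
r=\sqrt{\det H}=|dx_1\wedge dx_2|_h .
\]
The orbits have area $4\pi^2r$, and the area form of $h$ satisfies $r\,dA=dx_1dx_2$. The symmetry of $u_{jkl}$ gives $\partial_jH^{jk}=2H^{jk}\partial_j\log r$. Since $\dv_hV=r\,\partial_j(r^{-1}V^j)$, it follows that
\begin{equation}\label{pde}
\Delta_hr=-\tfrac12Rr,\qquad\dv_h(r^{-1}\nabla x_k)=0 .
\end{equation}
These formulas are unchanged by an area preserving affine change of $x$, with the dual change of $\theta$. For the metrics $g_i$ the polygon is $P_i=Q_iP$. By \eqref{H2}, its $h$-balls satisfy
\begin{equation}\label{area}
\int_{B(p,s)}r\,dA\ge\frac{\kappa}{4\pi^2}s^4\qquad(s\le\sqrt{Q_i}).
\end{equation}

From now on we pass to subsequences without comment, and convergence means smooth pointed convergence. By \eqref{H1} and \eqref{H2} the injectivity radii of $g_i$ are bounded below \cite{CGT}. The totally geodesic surfaces $M_\R$ inherit this bound and the bounds on curvature and its derivatives. So for any base points $p_i\in P_i$, both $(M,g_i,p_i)$ and $(M_\R,g_i,p_i)$ converge to complete limits \cite{Hamilton}. An affine function satisfies the Killing identity
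\begin{equation}\label{kill}
\nabla^3f=Rm*\nabla f .
\end{equation}
Integrating along geodesics, we see that a sequence of affine functions converges if its $2$-jets are bounded at points a bounded distance from $p_i$.

\begin{prop}\label{P2}
For any $p_i\in P_i$ there are convergent affine functions $f_1,f_2$ on $P_i$ and constants $a_i>0$ such that $r=a_i|df_1\wedge df_2|$. For each $s>0$, the supremum of $|df_1\wedge df_2|$ on $B(p_i,s)\subset P_i$ has a positive limit.
\end{prop}

\begin{proof}
Take a basis $f_1,f_2$ of the affine functions vanishing at $p_i$ which is orthonormal for the quadratic form $(|\nabla f|^2+|\nabla^2f|^2)(p_i)$. Only the last assertion needs proof. The fields $J\nabla f_j$ converge to Killing fields $K_1,K_2$ on the four-dimensional limit, linearly independent over $\R$. If $K_1\wedge K_2$ vanished on an open set, then $K_2=\phi K_1$ and $K_1\ne0$ on a smaller connected one. The Killing equation gives $d\phi\otimes K_1^\flat+K_1^\flat\otimes d\phi=0$, so $\phi$ is constant. The Killing field $K_2-\phi K_1$ then vanishes identically, a contradiction. By $\T$-invariance, the supremum in question is the same on the ball in $M$ as on the ball in $P_i$.
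\end{proof}

The next statement replaces the analysis of the ALE end.

\begin{prop}\label{P3}
Suppose that the distance from $p_i\in P_i$ to the vertices tends to infinity, and that $\sup_{B(p_i,s)}|Rm|\to0$ for each $s$. Then $(r+|\nabla r|)(p_i)\to\infty$.
\end{prop}

\begin{proof}
The limit of $(M,g_i,p_i)$ is flat with Euclidean volume growth. So it is $\R^4$, and the real loci converge to a Euclidean plane. On large discs in $M_\R$ consider the smooth functions $\psi_i=*(df_1\wedge df_2)$, for which $r=a_i|\psi_i|$. By \eqref{kill} the limits of $f_1,f_2$ are polynomials of degree at most two. Hence so is $\psi=\lim\psi_i$. It is harmonic by \eqref{pde}, and nonzero by Proposition \ref{P2}.

Suppose $\psi$ has degree two. Its zero set is then a hyperbola or a pair of crossing lines. Since $\psi$ changes sign near each of its zeros, each is a limit of zeros of $\psi_i$. The zero set of $\psi_i$ consists of the edge geodesics. So every zero of $\psi$ lies on a line of zeros which is a limit of edge geodesics. The zero set is therefore a pair of crossing lines, and two edge geodesics cross at a bounded distance from $p_i$. The crossing is a vertex, contrary to the hypothesis.

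Thus $\psi$ has degree at most one, and $|\psi(0)|+|\nabla\psi(0)|>0$. Also $\int_{B(0,s)}|\psi|=O(s^3)$ as $s\to\infty$. Comparison with \eqref{area} for arbitrarily large $s$ shows that $a_i\to\infty$. Finally, $r+|\nabla r|=a_i(|\psi_i|+|\nabla\psi_i|)$.
\end{proof}

We now take the limit at the points $q_i$, which we move into $P_i\subset M_\R$ by the torus action. For these base points $a_i$ is bounded below by \eqref{area}. It is bounded above because $\int|Rm|^2r\,dA$ is bounded, while $|Rm|\ge1/2$ on a ball of fixed radius about $q_i$. So we may assume that $a_i$ has a positive finite limit.

Each edge either stays at a bounded distance from $q_i$, in which case we call it \emph{near}, or goes off to infinity. The defining functions of the near edges converge to nonconstant limits, by \eqref{edge} and \eqref{kill}. If some near edges had no common point, the sum of their defining functions would be at least $cQ_i$ on $P_i=Q_iP$, with $c>0$, and could not converge. Hence there are at most two near edges, and if there are two they are adjacent.

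We can therefore choose convergent affine coordinates $x_1,x_2$ on $P_i$, with $r=|dx_1\wedge dx_2|$, such that one of the following holds:
\begin{enumerate}
\item[(0)] there is no near edge;
\item[(1)] there is one near edge, with defining function $x_2$;
\item[(2)] there are two near edges, with defining functions $x_1,x_2$.
\end{enumerate}
In case (2) the formula for $r$ is the Delzant condition. In the other cases the remaining coordinates are linear combinations of $f_1,f_2$ with convergent coefficients.

Let $G$ be the finite group generated by the reflections in the near edges. It moves $q_i$ a bounded distance, so it acts on the limit $S$ of $(M_\R,g_i,q_i)$. Averaging by the center of mass \cite{GK} makes the comparison maps $G$-equivariant. Within any fixed distance of $q_i$, the quotient $M_\R/G$ coincides with $P_i$ for large $i$. Thus $(P_i,h,q_i)$ converges to $(\Sigma,h,q)$, where $\Sigma=S/G$, through embeddings that respect edges and vertices. The surface $\Sigma$ is connected and metrically complete. It has geodesic boundary, possibly empty, and at most one vertex.

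We keep the names $x_j$, $r$, $R$, $|Rm|$ for the limit functions on $\Sigma$. Then $|Rm|(q)=1$, the equations \eqref{pde} hold, and \eqref{area} holds for all $s$. In particular $\Sigma$ is noncompact. The function $r\ge0$ vanishes on $\partial\Sigma$, but not identically. By the strong maximum principle and Hopf's lemma, $r>0$ in the interior, and $\nabla r\ne0$ on $\partial\Sigma$ away from the vertex.

The function $|Rm|$ is Lipschitz and $\int_\Sigma|Rm|^2r\,dA<\infty$, so \eqref{area} forces $|Rm|\to0$ at infinity. Given a divergent sequence in $\Sigma$, we can transplant its $k$-th point to $P_{i(k)}$, with $i(k)$ so large that Proposition \ref{P3} applies. This gives
\begin{equation}\label{key}
r+|\nabla r|\to\infty\quad\text{at infinity in }\Sigma .
\end{equation}

\begin{prop}\label{P4}
The function $r$ is harmonic, and case $(0)$ does not occur. For a suitable orientation, $r$ is the imaginary part of a homeomorphism $\zeta=z+\sqrt{-1}\,r$ from $\Sigma$ onto the closed upper half-plane, biholomorphic in the interior. On $\partial\Sigma$ we have $z=x_1$ in case $(1)$ and $z=x_1-x_2$ in case $(2)$.
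\end{prop}

\begin{proof}
\emph{The boundary.} Let $d$ be the distance to the edge defined by $x_2$, and $\sigma$ the arclength along it. By \eqref{edge}, $x_2=d^2/2+O(d^3)$, so $r=|\partial_\sigma x_1|\,d+O(d^2)$. Hence on this edge, away from the vertex,
\begin{equation}\label{bdry}
|\partial_\sigma x_1|=|\nabla r|>0,\qquad\lim_{d\to0}\frac{x_2}{r^2}=\frac1{2|\nabla r|^2}.
\end{equation}
So $x_1$ is strictly monotone on each component of the edge in $\Sigma$, and by \eqref{key} it is unbounded along each noncompact end.

In case (1), $x_1$ therefore maps each component onto $\R$. There is only one component, since two would give two zeros of $x_1$ on the same edge of $P_i$. In case (2) we have $x_1\ge0$, so each component is a ray from the unique vertex, mapped onto $[0,\infty)$. The same applies to the other edge. Put $b=x_1$ in case (1) and $b=x_1-x_2$ in case (2). Then $b:\partial\Sigma\to\R$ is a homeomorphism with $|\partial_\sigma b|=|\nabla r|$.

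\emph{The scalar curvature.} Since $r>0$, the $x_j$ are local coordinates in the interior. By \eqref{H3}, $R$ is an affine function of $x_1,x_2$. It tends to zero at infinity, so by the description of the boundary it vanishes on $\partial\Sigma$. If $R\not\equiv0$, it has an interior extremum, and being affine it is then a nonzero constant. This is absurd. So $R=0$, and $r$ is harmonic by \eqref{pde}.

\emph{The conjugate function.} A smooth simple closed curve $\gamma$ in the interior of $\Sigma$, transplanted to $P_i$, bounds a disc $D_i$. The integrals
\[
\int_{D_i}r\,dA=\Big|\oint_\gamma x_1\,dx_2\Big|
\]
are bounded. By \eqref{area}, $D_i$ stays within a bounded distance of $\gamma$, so $\gamma$ bounds a disc in $\Sigma$. Hence $\Sigma$ is simply connected, and there is a holomorphic function $\zeta=z+\sqrt{-1}\,r$, smooth up to the boundary. By the Cauchy--Riemann equations, $z$ is monotone along $\partial\Sigma$ with $|\partial_\sigma z|=|\nabla r|$. We choose the orientation and the additive constant so that $z=b$ there.

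\emph{Properness.} Fix $L>0$. By \eqref{key} there is a compact set $K$ such that $|\nabla r|\ge1$ on $\{r\le L\}\setminus K$. Start at a point with $|\zeta|\le L$ and follow $-\nabla r$ at unit speed. Along this curve $z$ is constant, and outside $K$ the function $r$ decreases at rate at least one. Within length $L$ the curve reaches either $K$ or the compact set $\partial\Sigma\cap\{|b|\le L\}$. By completeness, $\{|\zeta|\le L\}$ is compact.

So $\zeta$ is proper, and $\zeta^{-1}(\R)=\partial\Sigma$. It is therefore a finite branched covering from the interior onto the open half-plane. Its image is closed, so $\partial\Sigma\ne\emptyset$, which excludes case (0). A nonzero real number has exactly one preimage, and $d\zeta\ne0$ there. By properness nearby points have exactly one preimage too. The degree is thus one, and $\zeta$ is a proper continuous bijection, hence a homeomorphism.
\end{proof}

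\begin{prop}\label{P5}
There is no sequence $(g_i,q_i)$ with the properties listed in Proposition \ref{P1}.
\end{prop}

\begin{proof}
The second equation in \eqref{pde} is conformally invariant. In the coordinates $(z,r)$ it says that $x_2$ solves
\[
f_{zz}+f_{rr}-f_r/r=0 .
\]
Put $y=0$ in case (1) and $y=(|\zeta|-z)/2$ in case (2). Then $y$ solves the same equation, $0\le y\le|\zeta|$, and $y=x_2$ on $\partial\Sigma$. The function
\[
w=(x_2-y)/r^2
\]
satisfies $w_{zz}+w_{rr}+3w_r/r=0$. Regarding $r$ as the radius in $\R^4$, we see that $w$ is harmonic on $\R^5=\R\times\R^4$ away from the axis $r=0$.

The axis is removable. Indeed $r^2w\to0$ locally uniformly as $r\to0$, so on a bounded set $\int_{r<\epsilon}|w|=o(\epsilon^2)$. Cutting off a test function at distance $\epsilon$ from the axis shows that $w$ is weakly harmonic on $\R^5$, hence harmonic.

Since $x_2\ge0$, we have $w\ge-|\zeta|/r^2$. The average of $|\zeta|/r^2$ over a ball in $\R^5$ with fixed center and radius $s$ is $O(1/s)$ as $s\to\infty$. The mean value property gives $w\ge0$, so by Liouville's theorem $w$ is a constant $c\ge0$. Then $x_2/r^2\ge c$, and \eqref{bdry} gives $2c|\nabla r|^2\le1$ along the unbounded edge defined by $x_2$. By \eqref{key}, $c=0$. Thus $x_2=y$.

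In case (1) this says $x_2\equiv0$, which is impossible. In case (2) the argument applies to $x_1$ as well, and gives
\[
2x_1=|\zeta|+z,\qquad 2x_2=|\zeta|-z .
\]
Put $s_j=\sqrt{2x_j}$. Then $(s_1+\sqrt{-1}\,s_2)^2=2\zeta$. So $r=s_1s_2$, and $h=\lambda(ds_1^2+ds_2^2)$ in the interior for some function $\lambda>0$. On the other hand $r=|dx_1\wedge dx_2|_h=s_1s_2/\lambda$. Hence $\lambda=1$, and over the interior of $\Sigma$ the metrics \eqref{metric} converge to
\[
ds_1^2+ds_2^2+s_1^2d\theta_1^2+s_2^2d\theta_2^2 .
\]
This metric is flat. So $|Rm|\equiv0$ on $\Sigma$, contradicting $|Rm|(q)=1$.
\end{proof}

It remains to put these statements together and identify the limit at infinite time.

\begin{proof}[Proof of Theorem \ref{T}]
By Propositions \ref{P1} and \ref{P5} the curvature is uniformly bounded. By (a) the flow exists for all time, and by (b) all derivatives of the curvature are bounded for $t\ge1$. The volume is fixed, so \eqref{vol} bounds the diameter above, as well as the injectivity radius below. The function $t\mapsto\int_M|\cD R|^2dg$ is integrable by (c) and has bounded derivative for $t\ge1$, so it tends to zero. Hence any sequence $t_i\to\infty$ has a subsequence along which $(M,g(t_i),J)$ converges smoothly, modulo diffeomorphisms, to a compact extremal K\"ahler surface $(M,g_\infty,J_\infty)$.

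Let $\ell_1,\ell_2$ define two adjacent edges of $P$, and use them as the moment map. By \eqref{edge} and \eqref{kill} they converge smoothly. The fields $J\nabla\ell_j$ converge to commuting holomorphic Killing fields with $2\pi$-periodic flows. These generate a Hamiltonian action of $\T$ whose moment polygon is again $P$. The action is effective, because by \eqref{edge} its linearization at the limit of the vertex is the standard action on $\mathbb C^2$.

Two compact toric K\"ahler manifolds with the same moment polygon are equivariantly biholomorphic (\cite{Delzant}, \cite[Appendix A]{Abreu}). The biholomorphism matches their K\"ahler classes, since the invariant curves span $H_2$ and their areas are $2\pi$ times the lattice lengths of the edges. It therefore carries $g_\infty$ to an extremal metric on $(M,J)$ in the class $[\omega]$.
\end{proof}

\begin{rmk}
The hypotheses of Theorem \ref{T} entered this section only through \eqref{vol}. The conclusion therefore holds for every toric Calabi flow on a compact toric surface along which \eqref{vol} holds with a fixed $\kappa$. Chen and He \cite{CH3} indicate an extension of this kind under a uniform Sobolev bound.
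\end{rmk}

\end{document}
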